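\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MV}{\mathcal{V}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Capa}{Cap}

\title{The semimartingale problem for oblique reflection\\ in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reflected Brownian motion in an arbitrary bounded Jordan domain. The angle of reflection is only assumed to be measurable, with no arc on which the reflection is tangential in one fixed sense. We construct the process by an explicit formula and give a necessary and sufficient condition for it to be a semimartingale. The condition is that the holomorphic extension of the reflection field belong to the Hardy space $H^1$ outside sets of arbitrarily small capacity. In Lipschitz domains, and many others, it reduces to an integral test on the boundary. We also obtain a single test that covers wedges, cusps and thorns.
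\end{abstract}

\section{Introduction}

We determine when a planar Brownian motion with oblique reflection is a semimartingale. Such a process is the sum of a Brownian motion and a constraining term, the local time, which moves only at the boundary. The question is whether the local time has finite variation, so that the process solves a Skorokhod equation in the classical sense.

The answer involves one holomorphic function. Parametrize the domain by a conformal map of the unit disc. The field of reflection directions, suitably normalized, extends to a holomorphic function $F$ on the disc. Our main result, Theorem \ref{th-main}, says that the process is a semimartingale exactly when $|F|$ has a harmonic majorant outside sets of arbitrarily small capacity. No smoothness, rectifiability or symmetry is assumed, and the angle need not be bounded away from the tangential ones. We draw three consequences. The variation is integrable if and only if $F\in H^1$. In a large class of domains, it is almost surely finite if and only if the boundary values of $F$ are integrable off sets of small capacity. At a corner or a cusp, the question is decided by a one-dimensional integral.

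Earlier answers for oblique reflection concern particular shapes. Williams \cite{W} settled the case of a wedge with a constant angle on each side, and DeBlassie and Toby \cite{DT} treated cusps. Burdzy, Kang and Ramanan \cite{BKR} used the Skorokhod map in a time-dependent interval to study the horizontally reflected process in a thorn, introduced in \cite{BT}. They found that it fails to be a semimartingale for every thorn. Related multidimensional results are in \cite{KR,Ra}. In an orthant with constant reflection directions, the classical Skorokhod equation is solvable exactly under the completely-$\mathcal S$ condition \cite{RW,TW}. For normal reflection, Dirichlet forms give criteria in general domains \cite{CFW,Fu}, and there is an abstract description of the semimartingale functions of a Markov process in \cite{CJPS}. Burdzy, Chen, Marshall and Ramanan \cite{BCMR} constructed obliquely reflected Brownian motion in simply connected domains with measurable angle. These processes are not symmetric and need not satisfy a sector condition. To our knowledge, no criterion was available for them.

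Our starting point is the idea of straightening the reflection field by a conformal map, which comes from Rogers \cite{Ro} and Burdzy and Marshall \cite{BM}. It turns the process into a Brownian motion reflected on a moving barrier, as in \cite{BKR}. We use this representation to write the local time as an integral over the exit points of a family of \emph{unreflected} paths. Its variation can then be bounded from above by a maximal inequality, and from below by a winding argument.

Section \ref{sec-map} constructs the process. Section \ref{sec-var} states the main theorem and proves it, with the lower and upper bounds in Sections \ref{subs-lower} and \ref{subs-upper}. The integral tests and examples are in Section \ref{sec-tests}.

\subsection{Notation}

We identify the plane with $\mathbb C$. The open unit disc is $\D$, the unit circle is $\T$, and $m$ is normalized arc length on $\T$. The Poisson kernel is $P(y,\zeta)$, and $\omega_y=P(y,\cdot)\,m$ is harmonic measure. The nontangential limit of a function $u$ on $\D$ is written $u^*$. We write $\MV_{[a,b]}$ for variation on $[a,b]$, and $a\asymp b$ when $a/b$ lies between two positive constants. Filtrations satisfy the usual conditions. BM and RBM stand for Brownian motion and reflected Brownian motion. The classical facts about Hardy spaces and conformal maps that we use can be found in \cite{G,P}.

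\section{The Skorokhod Map for Oblique Reflection}
\label{sec-map}

\subsection{Basic Definitions and Properties}

Let $D$ be a bounded simply connected domain with locally connected boundary, for example a Jordan domain. Fix a conformal map $f$ of $\D$ onto $D$. It extends continuously to $\overline\D$, and $f(\T)=\partial D$. The angle of reflection at $f(\zeta)$, measured from the inward normal, is given by a measurable function $\theta:\T\to[-\pi/2,\pi/2]$. Our only assumption on it is
\begin{equation}\label{noarc}
\text{there is no arc on which $\theta=\pi/2$ a.e., and none on which $\theta=-\pi/2$ a.e.}
\end{equation}
Such an arc would make the process jump. Condition \eqref{noarc} holds in particular if $|\theta|<\pi/2$ a.e.

The harmonic extension of $\theta$ takes values in $(-\pi/2,\pi/2)$. As in \cite{BCMR}, let $g$ be the holomorphic function on $\D$ with $\arg g=-\theta$ and $\re g(0)=1$. Then $\re g>0$. Put
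\[
c=g(0),\qquad v(y)=-y\,g(y),\qquad F=vf'.
\]
For smooth data, $v$ points in the direction of reflection on $\T$, and $F$ points in the direction of reflection on $\partial D$.

Let $\varphi_\lambda$ be the flow of $v$. Since $|\varphi_\lambda(y)|$ decreases in $\lambda$, the flow is defined for all $\lambda\ge0$. Each $\varphi_\lambda$ is a univalent self-map of $\D$, and $\varphi_\lambda\to0$ as $\lambda\to\infty$. The Koenigs function of this semigroup (see \cite{BP}) is
\[
S(y)=y\exp\int_0^y\Big(\frac{c}{g(w)}-1\Big)\frac{dw}{w}.
\]
It satisfies $vS'=-cS$, and hence $S\circ\varphi_\lambda=e^{-c\lambda}S$. Since $S$ is univalent near $0$, this identity shows that it is univalent in $\D$. Let $\Omega=S(\D)$ and
\[
\rho(w)=\inf\{\lambda\in\mathbb R: e^{-c\lambda}w\in\Omega\}\in[-\infty,\infty).
\]
Then $\{\rho<\lambda\}=e^{c\lambda}\Omega$. In particular, $\rho$ is upper semicontinuous, $\Omega=\{\rho<0\}$ and $\rho(e^{-c\lambda}w)=\rho(w)-\lambda$.

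Call $z\in\overline\D$ an \emph{entrance point} if some integral curve $(\varphi_\lambda(z))_{\lambda>0}$ of $v$ in $\D$ tends to $z$ as $\lambda\downarrow0$. Every point of $\D$ is an entrance point. For an entrance point $z\in\T$ we set $S(z)=e^{c\lambda}S(\varphi_\lambda(z))$. This is the limit of $S$ along the curve, so the curve is unique by Lindel\"of's theorem. In all cases $\rho(S(z))\le0$.

We shall use the following classical estimate. There is an absolute constant $C_0$ such that, for every univalent $\psi$ on $\D$ and every curve $\gamma\subset\D$,
\begin{equation}\label{beurling}
|\psi'(0)|\,(\diam\gamma)^2\le C_0\diam\psi(\gamma).
\end{equation}
If some $y\in\gamma$ has $1-|y|\ge\frac1{10}\diam\gamma$, this follows from the distortion theorem. Otherwise the harmonic measure of $\gamma$ from $0$ is at least a constant times $\diam\gamma$, and it follows from Beurling's projection theorem.

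\subsection{An Explicit Formula for RBM}

For an entrance point $z$, let $W$ be a planar BM started at $S(z)$ under $\P_z$. Define
\begin{equation}\label{formula}
\Lambda_t=\sup_{s\le t}\rho(W_s)^+,\qquad Z_t=e^{-c\Lambda_t}W_t,\qquad
Y^\eta_t=S^{-1}(e^{-c\eta}Z_t),\quad\eta>0.
\end{equation}
If we write $W=e^{c(ia-b)}$, then $\Lambda$ is the constraining term in the one-sided Skorokhod map of \cite{BKR}, applied to the path $b$ and the barrier $\rho(e^{ica})$. Here the barrier is only semicontinuous. For $\lambda\ge0$, let
\[
T_\lambda=\inf\{t\ge0:\rho(W_t)\ge\lambda\},\qquad
R^\lambda_t=S^{-1}(e^{-c\lambda}W_t),\quad t<T_\lambda .
\]
For $\lambda>0$, and for $\lambda=0$ if $z\in\D$, the process $R^\lambda$ is a time-changed BM started at $\varphi_\lambda(z)$. It leaves $\D$ at the finite time $T_\lambda$.

\begin{prop}\label{prop-basic}
The following hold $\P_z$-a.s.
\begin{enumerate}
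\item $\Lambda$ is continuous and increases only when $Z\notin\Omega$. The set of such times has Lebesgue measure zero.
\item As $\eta\downarrow0$, $Y^\eta$ converges locally uniformly to a continuous process $Y$. We have $Y_t=S^{-1}(Z_t)$ if $Z_t\in\Omega$, and $Y_t\in\T$ otherwise.
\item For every $\lambda>0$, and for $\lambda=0$ if $z\in\D$, $R^\lambda_t\to Y_{T_\lambda}$ as $t\uparrow T_\lambda$.
\end{enumerate}
In particular, $Y_{T_\lambda}$ has law $\omega_{\varphi_\lambda(z)}$ for these $\lambda$.
\end{prop}

\begin{proof}
Upper semicontinuity of $\rho$ makes $\Lambda$ right continuous. Suppose that $\Lambda_{t-}<b_1<b_2<\Lambda_t$, so that $\Lambda_t=\rho(W_t)$. Put $\Phi(a,b)=W_te^{c(ia-b)}$ and $p(a)=\rho(\Phi(a,0))$. Then $\rho(\Phi(a,b))=p(a)-b$. For $s<t$ close to $t$, write $W_s=\Phi(a_s,b_s)$, with $(a_s,b_s)$ continuous and tending to $0$. For such $s$ we have $p(a_s)<b_1$, whereas $p(0)>b_2$. Hence $a_s\ne0$, and $p<b_1$ on an open interval $I$ with endpoint $0$.

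Thus $\Phi(I\times(b_1,b_2))$ lies in $\Omega$, and its side $\Phi(\{0\}\times(b_1,b_2))$ lies in $\partial\Omega$. By the reflection principle, $S$ extends conformally across an arc of $\T$ and maps it into this side. The vector field $w\mapsto-cw$ is tangent to the side. So $v=-cS/S'$ is continuous, nonzero and tangent to $\T$ on the arc. This contradicts \eqref{noarc}, and $\Lambda$ is continuous.

If $Z_t\in\Omega$, then $\rho(W_t)<\Lambda_t$, and $\Lambda$ is constant near $t$. Now fix $t>0$. Given $W_t$, the reversed path is a Brownian bridge, so it a.s.\ hits the curve $\{e^{c\lambda}W_t:\lambda>0\}$, which issues from its starting point. Therefore $\Lambda_t>\rho(W_t)$ a.s., and Fubini's theorem completes the proof of the first assertion.

For $\eta'<\eta$, the points $S(Y^\eta_t)$ and $S(Y^{\eta'}_t)$ are joined in $\Omega$ by an arc of length at most $|c|\eta|Z_t|$. So \eqref{beurling} gives the second assertion. The third follows because $R^\lambda_t=Y_t^{\lambda-\Lambda_t}$ for $\lambda>0$ and $t<T_\lambda$, while $R^0=Y$ before $T_0$.
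\end{proof}

We have $dZ=e^{-c\Lambda}dW-cZ\,d\Lambda$. For $\psi$ holomorphic in $\D$, It\^o's formula therefore gives
\begin{equation}\label{ito}
d\psi(Y^\eta_t)=\frac{\psi'}{S'}(Y^\eta_t)\,e^{-c(\Lambda_t+\eta)}\,dW_t+(v\psi')(Y^\eta_t)\,d\Lambda_t .
\end{equation}

\begin{defn}\label{def-rbm}
Let $X=f(Y)$, and put
\[
H_t=\frac{f'}{S'}(Y_t)\,e^{-c\Lambda_t}\,\mathbf 1_{\{Y_t\in\D\}},\qquad \sigma_t=\int_0^t|H_s|^2ds .
\]
If the clock $\sigma$ is finite, then $X\circ\sigma^{-1}$ is the \emph{RBM in $D$ with angle $\theta$} started at $f(z)$.
\end{defn}

A finite clock is continuous and strictly increasing. It is also unbounded, since recurrence of $W$ makes $Y$ cross a fixed annulus in $\D$ infinitely often.

For smooth $\theta$ with $|\theta|<\pi/2$, the classical RBM in $\D$ is the unique solution of the Skorokhod equation. For general $\theta$, the process in $\D$ is defined in \cite[Section 3]{BCMR} as the limit in law of classical RBMs whose angles converge weak-$*$ to $\theta$. It is carried to $D$ by $f$ and the usual time change. The next result shows that Definition \ref{def-rbm} gives the same process.

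\begin{prop}
Let $D=\D$, let $f$ be the identity and let $z\in\D$. Then $\sigma$ is finite. As $r\uparrow1$, the classical RBMs with angles $\theta(r\,\cdot)$, started at $z/r$, converge in law to $Y\circ\sigma^{-1}$ in the locally uniform topology.
\end{prop}

\begin{proof}
The angle $\theta(r\,\cdot)$ corresponds to $g(r\,\cdot)$, and we may take $S(r\,\cdot)$ as its Koenigs function. Carry out the construction for these data with the same $W$, and mark the resulting objects by $[r]$. Since $S^{-1}$ is holomorphic near the closure of $S(r\D)$, the analogue of \eqref{ito} holds with $\eta=0$. So $Y^{[r]}$, run with the clock $\sigma^{[r]}$, is the classical RBM.

Since $S(r\D)\uparrow\Omega$, compactness of $W[0,t]$ gives $\Lambda^{[r]}\downarrow\Lambda$. The convergence is locally uniform by Dini's theorem. We have $rY^{[r]}_t=Y_t^{\eta}$ with $\eta=\Lambda^{[r]}_t-\Lambda_t$, where $Y^0=Y$. Hence $Y^{[r]}\to Y$ locally uniformly. For every continuous $\chi:\D\to[0,1]$ with compact support, it follows that
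\[
\int_0^t\chi(Y^{[r]})\,d\sigma^{[r]}\longrightarrow\int_0^t\chi(Y)|H|^2ds<\infty .
\]
In its own clock, $|Y^{[r]}|$ is a two-dimensional Bessel process reflected at $1$, whatever the angle. Given $\eps\in(0,1)$, the ergodic theorem therefore provides $\chi$ such that, for each $r$ near $1$, with probability at least $1-\eps$,
\[
\int_0^t\big(1-\chi(Y^{[r]})\big)\,d\sigma^{[r]}\le\eps\,(1+\sigma^{[r]}_t)\quad\text{for all }t.
\]
These two displays and Fatou's lemma show that $\sigma_t<\infty$ and $\sigma^{[r]}_t\to\sigma_t$ in probability. The time-changed processes then converge locally uniformly in probability.
\end{proof}

\begin{remark}\label{rem-sm}
The processes $X$ and $W$ generate the same filtration. Indeed, $X$ determines $Z$ on a dense set of times, $Z$ determines $\Lambda$ through $cZ\,d\Lambda=-\mathbf 1_{\{Z\notin\Omega\}}dZ$, and $W=e^{c\Lambda}Z$.

Suppose that $X$ is a semimartingale. Its martingale part is a stochastic integral with respect to the coordinates of $W$, and $dX=H\,dW$ on the open set of times at which $Z\in\Omega$. This set has full measure. Hence $\sigma$ is finite and
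\begin{equation}\label{decomp}
X_t=f(z)+N_t+K_t,\qquad N_t=\int_0^tH_s\,dW_s,
\end{equation}
where $K$ has finite variation and $N\circ\sigma^{-1}$ is a planar BM. We call $K$ the \emph{local time}. Time changes preserve semimartingales. So $X$ is a semimartingale if and only if the RBM is defined for all times and is a semimartingale, and we work with $X$ from now on.
\end{remark}

\section{Variation of the Local Time}
\label{sec-var}

Write $\partial_v$ for differentiation along $v$. If $u=\re\psi$ with $\psi$ holomorphic, then $\partial_vu=\re(v\psi')$ is again harmonic.

\begin{defn}
A nonnegative harmonic function $u$ on $\D$ is \emph{admissible} if $\partial_vu\le u$.
\end{defn}

If $u$ is admissible, then $k=u-\partial_vu$ is nonnegative and harmonic, $k(0)=u(0)$, and
\begin{equation}\label{resolvent}
u(y)-e^{-s}u(\varphi_s(y))=\int_0^se^{-\lambda}k(\varphi_\lambda(y))\,d\lambda .
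\end{equation}
At an entrance point $z\in\T$ we define $u(z)\in[0,\infty]$ as the increasing limit of $e^{-\lambda}u(\varphi_\lambda(z))$ as $\lambda\downarrow0$. Then \eqref{resolvent} also holds at $z$.

\begin{theorem}\label{th-main}
For every entrance point $z$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is a semimartingale under $\P_z$.
\item[(b)] For every $\eps>0$ there are an admissible $u$ with $u(z)<\eps$ and a constant $M$ such that
\[
|F|\le M\,(u-\partial_vu)\quad\text{on }\{u<1\}.
\]
\end{enumerate}
If $z\in\D$, they are also equivalent to the following condition.
\begin{enumerate}
\item[(c)] For every $\eps>0$ there is an admissible $u$ with $u(0)<\eps$ such that $|F|$ has a harmonic majorant on $\{u<1\}$.
\end{enumerate}
When (a) holds, $F^*$ exists and is finite and nonzero a.e., and
\begin{equation}\label{K}
K_t=\int_0^tF^*(Y_s)\,d\Lambda_s=\int_0^{\Lambda_t}F^*(Y_{T_\lambda})\,d\lambda .
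\end{equation}
\end{theorem}

\begin{remark}
The ratio $\partial_vu/|F|$ is the derivative of $u\circ f^{-1}$ in the unit direction of reflection. Apart from the discount term $u$, condition (b) asks for a test function that decreases at a uniform rate in that direction. The completely-$\mathcal S$ condition asks for a linear function with this property. The theorem says that, with harmonic test functions, a condition of this kind is necessary as well as sufficient in all our domains.

Since $Y_{T_\lambda}$ has a density, \eqref{K} shows that the local time charges no set of harmonic measure zero. This extends the boundary property of \cite{RW} to the present setting.
\end{remark}

\subsection{A Lower Bound}
\label{subs-lower}

In this subsection we assume (a) and prove (b). Write $A_\lambda=\MV_{[0,T_\lambda]}K$, and let
\[
\widetilde W^s_t=e^{-cs}\,W_{T_s+e^{2s}t},\qquad t\ge0 .
\]

\begin{lemma}\label{lem-shift}
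$X$ is a $\P_y$-semimartingale for every $y\in\D$. Let $y\in\D$ and $s\ge0$, or let $y=z$ and $s>0$. Under $\P_y$, the process $\widetilde W^s$ is a BM whose initial law is the harmonic measure of $\Omega$ from $S(\varphi_s(y))$. Moreover,
\[
(A_{s+\lambda}-A_s)_{\lambda\ge0}=\mathcal A(\widetilde W^s)\quad\text{a.s.},
\]
where the measurable functional $\mathcal A$ does not depend on $y$ or $s$.
\end{lemma}

\begin{proof}
Since $\re c=1$, the process $e^{-cs}W_{e^{2s}t}$ is a BM started at $S(\varphi_s(y))$, and $\widetilde W^s$ is its path after it leaves $\Omega$. This identifies the law. Applying \eqref{formula} to $\widetilde W^s$ produces $\Lambda_{T_s+e^{2s}t}-s$ and $X_{T_s+e^{2s}t}$.

For $y=z$ and $s=1$, the latter process is a semimartingale. By Stricker's theorem it is one in the filtration of $\widetilde W^1$. By Harnack's inequality, the laws of all the paths $\widetilde W^s$ are equivalent, with bounded densities that depend only on the initial point. Such a change of measure leaves a semimartingale decomposition unchanged. This gives the functional $\mathcal A$, and shows that $X$ is a $\P_y$-semimartingale after $T_0$. Before $T_0$ it is a bounded martingale.
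\end{proof}

The next lemma is the main estimate. It says that, while the flow covers a fixed hyperbolic distance from $y$, the local time has a fixed chance of moving as far as the distance from $f(y)$ to $\partial D$, up to a constant. Let $d(y)=(1-|y|^2)|f'(y)|$, and note that $d(y)\le\diam D$.

\begin{lemma}\label{lem-move}
There is an absolute constant $\kappa>0$ with the following property. Let $\frac12\le|y|<1$, let $\tau(w)=(w-y)/(1-\bar yw)$, and let $s$ be the first time at which $|\tau(\varphi_s(y))|=\frac1{10}$. Then
\[
s<2,\qquad s\,|F(y)|\le d(y),\qquad \P_y\big(A_s\ge\kappa\,d(y)\big)\ge\tfrac1{50}.
\]
\end{lemma}

\begin{proof}
If $|\tau(w)|\le\frac1{10}$, then $|w-y|\le(1-|y|^2)/9\le|y|/6$. The Schwarz--Pick lemma gives $|g(w)-g(y)|\le\frac29\re g(y)$. Hence $|v(w)/v(y)-1|<\frac12$, and so $|\varphi_\lambda(y)-y|\ge\lambda|v(y)|/2$ for $\lambda\le s$. It follows that
\[
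s\le\frac{2(1-|y|^2)}{9|v(y)|}.
\]
This proves the second inequality. It also proves the first, since Harnack's inequality gives $|v(y)|\ge\frac12(1-|y|)/(1+|y|)$.

By Proposition \ref{prop-basic}, the variable $\tau(Y_{T_s})-\tau(Y_{T_0})$ has mean $\tau(\varphi_s(y))$, of modulus $\frac1{10}$. Its modulus is at most $2$, so it is at least $\frac1{20}$ with probability at least $\frac1{40}$. Apply \eqref{beurling} to $f\circ\tau^{-1}$; by continuity of $f$, the estimate extends to curves in $\overline\D$. With $r=d(y)/(1600\,C_0)$, we obtain
\begin{equation}\label{diam}
\P_y\big(\diam X[T_0,T_s]\ge4r\big)\ge\tfrac1{40}.
\end{equation}

Next, let $B$ be a planar BM started at $0$ and stopped on $\T$. We claim that for some absolute $\eta_0\in(0,1)$, the following holds with probability at least $1-\frac1{200}$:
\begin{equation}\label{loop}
\begin{gathered}
\text{every continuous path at uniform distance less than $\eta_0$ from $B$}\\
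\text{contains a closed loop that winds around $0$.}
\end{gathered}
\end{equation}
To see this, fix a polygonal path in $\frac12\D$, parametrized by $[0,1]$, that starts at $0$, circles $0$ and crosses itself transversally. For some $\eta_1\in(0,\frac12)$, every path within $\eta_1$ of it contains such a loop. The event that $(2^nB_{4^{-n}t})_{t\le1}$ stays within $\eta_1/2$ of the polygon has a positive probability that does not depend on $n$. By Blumenthal's law, it a.s.\ occurs for some $n$. So we may take $\eta_0=2^{-n_0-1}\eta_1$ with $n_0$ large.

The process $(N_{T_0+\cdot}-N_{T_0})/r$ is a time change of such a BM. Suppose that \eqref{loop} holds for it, that the event in \eqref{diam} occurs, and that $A_s<\eta_0r$. Then $|X-X_{T_0}|$ reaches $2r$ by time $T_s$, so $|N-N_{T_0}|$ reaches $r$ by that time. For $a<1$ close to $1$, the path $f(aY)-X_{T_0}$ is at uniform distance less than $\eta_0r$ from $N-N_{T_0}$ on $[T_0,T_s]$. Hence $f(aY)$ contains a loop that winds around the point $X_{T_0}\in\partial D$. This is impossible, because $f(aY)$ lies in the simply connected domain $D$. Therefore
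\[
\P_y(A_s\ge\eta_0r)\ge\tfrac1{40}-\tfrac1{200}=\tfrac1{50}.\qedhere
\]
\end{proof}

The variation need not be integrable. We therefore use the standard device of an exponential functional to turn Lemma \ref{lem-move} into a pointwise bound on $F$. For $\delta>0$, set
\[
J_s=\int_0^\infty e^{-\lambda-\delta(A_{s+\lambda}-A_s)}d\lambda\in[0,1],\qquad
u_\delta(y)=1-\E_yJ_0,\quad y\in\D .
\]

\begin{prop}\label{prop-lower}
The function $u_\delta$ is admissible and strictly positive, and $u_\delta(z)\to0$ as $\delta\to0$. Let $k_\delta=u_\delta-\partial_vu_\delta$. There is an absolute constant $C_1$ such that, if $\delta\kappa\diam D\le1$, then
\begin{equation}\label{pointwise}
|F(y)|\le C_1\,\delta^{-1}k_\delta(y)\quad\text{whenever }|y|\ge\tfrac12\text{ and }u_\delta(y)<\tfrac1{2000}.
\end{equation}
Consequently, (b) holds.
\end{prop}

\begin{proof}
By Lemma \ref{lem-shift}, $u_\delta(y)$ is the integral of a fixed bounded function against the harmonic measure of $\Omega$ from $S(y)$. So $u_\delta$ is harmonic, and
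\[
\E_y[1-J_s]=u_\delta(\varphi_s(y)).
\]
It is strictly positive by Lemma \ref{lem-move}. Splitting the integral at $s$ gives $J_0\le1-e^{-s}+e^{-s}e^{-\delta A_s}J_s$. Hence, for $s>0$ and $y\in\D\cup\{z\}$,
\begin{equation}\label{FK}
\E_y[1-J_0]\ge e^{-s}u_\delta(\varphi_s(y))+e^{-s}\,\E_y\big[(1-e^{-\delta A_s})J_s\big].
\end{equation}
Drop the last term. For $y\in\D$, differentiation at $s=0$ shows that $u_\delta$ is admissible. For $y=z$, we get $u_\delta(z)\le\E_z[1-J_0]$. This tends to $0$ with $\delta$, because every $A_\lambda$ is finite.

Now let $y$ be as in \eqref{pointwise}, and take $s$ from Lemma \ref{lem-move}. Then
\[
\P_y(J_s<\tfrac12)\le2u_\delta(\varphi_s(y))\le2e^2u_\delta(y)<\tfrac1{100}.
\]
So with probability at least $\frac1{100}$ we have both $J_s\ge\frac12$ and $A_s\ge\kappa d(y)$. Harnack's inequality gives $k_\delta(\varphi_\lambda(y))\le2k_\delta(y)$ for $\lambda\le s$. By \eqref{resolvent} and \eqref{FK},
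\[
2s\,k_\delta(y)\ge u_\delta(y)-e^{-s}u_\delta(\varphi_s(y))
\ge\frac{1-e^{-\delta\kappa d(y)}}{200\,e^{2}}
\ge\frac{\delta\kappa\,d(y)}{400\,e^2}
\ge\frac{\delta\kappa\,s|F(y)|}{400\,e^2}.
\]
This is \eqref{pointwise}. Since $k_\delta(0)=u_\delta(0)>0$, the ratio $|F|/k_\delta$ is also bounded on $\{|y|\le\frac12\}$. Thus (b) holds with $u=2000\,u_\delta$ and $\delta$ small.
\end{proof}

\subsection{An Upper Bound}
\label{subs-upper}

We now control the local time through the unreflected paths $R^\lambda$. The use of $|F|^{1/2}$ below is the familiar one from the martingale theory of $H^1$ (see \cite{BGS}).

\begin{prop}\label{prop-upper}
Suppose that for every $\eps\in(0,1/e)$ there are an admissible $u$ with $u(z)<\eps$ and a harmonic majorant $k$ of $|F|$ on $\{u<1\}$ such that
\begin{equation}\label{start}
\int_0^1k(\varphi_\lambda(z))\,d\lambda<\infty .
\end{equation}
Then $X$ is a $\P_z$-semimartingale. Almost surely, the limit $F_\lambda=\lim_{t\uparrow T_\lambda}F(R^\lambda_t)$ exists for a.e.\ $\lambda$, and $K_t=\int_0^{\Lambda_t}F_\lambda\,d\lambda$.
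\end{prop}

\begin{proof}
Let $Q_\lambda=\sup_{t<T_\lambda}|F(R^\lambda_t)|$. We first show that
\begin{equation}\label{Q}
\int_0^LQ_\lambda\,d\lambda<\infty\quad\text{a.s., for every }L\ge1 .
\end{equation}
Take $\eps<e^{-L}/2$ and the corresponding $u$ and $k$. By \eqref{ito} and admissibility,
\[
U^\eta_t=e^{-\Lambda_t-\eta}\,u(Y^\eta_t)
\]
is a nonnegative continuous local supermartingale with $U_0^\eta\le u(z)$. By \eqref{resolvent}, it increases as $\eta\downarrow0$. Let $\nu$ be the decreasing limit of the first times at which $U^{1/n}$ exceeds $e^{-L}/2$. The maximal inequality gives $\P_z(\nu<\infty)\le2e^L\eps$.

Fix $\lambda\in(0,L]$. If $t\le\nu$ and $t<T_\lambda$, then
\[
u(R^\lambda_t)=e^\lambda\,U_t^{\lambda-\Lambda_t}\le\tfrac12 .
\]
For $r<1$, let $\nu_r=\nu\wedge\inf\{t:|R^\lambda_t|\ge r\}$. Up to time $\nu_r$, the path $R^\lambda$ stays in a compact subset of $\{u<1\}$. Stopped at this time, $|F(R^\lambda)|^{1/2}$ is a bounded submartingale and $k(R^\lambda)$ is a bounded martingale. Doob's $L^2$ inequality gives
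\[
\E_z\sup_{t\le\nu_r}|F(R^\lambda_t)|\le4\,\E_z|F(R^\lambda_{\nu_r})|\le4\,k(\varphi_\lambda(z)).
\]
Let $r\uparrow1$ and integrate in $\lambda$. By \eqref{start} and the continuity of $k(\varphi_\lambda(z))$ on $[1,L]$,
\[
\E_z\Big[\mathbf 1_{\{\nu=\infty\}}\int_0^LQ_\lambda\,d\lambda\Big]\le4\int_0^Lk(\varphi_\lambda(z))\,d\lambda<\infty .
\]
Since $\eps$ is arbitrary, \eqref{Q} follows.

The process $F(R^\lambda)$ is a continuous local martingale on $[0,T_\lambda)$, so it converges a.s.\ on $\{Q_\lambda<\infty\}$. By Fubini's theorem, a.s.\ $F_\lambda$ exists for a.e.\ $\lambda$. By \eqref{ito} and a change of variables, the finite variation part of $f(Y^\eta)$ is
\[
K^\eta_t=\int_0^tF(Y^\eta_s)\,d\Lambda_s=\int_\eta^{\Lambda_t+\eta}F\big(R^\lambda_{T_{\lambda-\eta}}\big)\,d\lambda .
\]
Since $\Lambda$ is continuous, $T_{\lambda-\eta}$ increases strictly to $T_\lambda$ as $\eta\downarrow0$. By \eqref{Q} and dominated convergence, $K^\eta_t\to\int_0^{\Lambda_t}F_\lambda\,d\lambda$ locally uniformly. Also $f(Y^\eta)\to X$ locally uniformly. So the continuous local martingales $f(Y^\eta)-K^\eta$ converge locally uniformly, and their limit is a continuous local martingale.
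\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Proposition \ref{prop-lower} shows that (a) implies (b). Under (b), the majorant $k=M(u-\partial_vu)$ satisfies \eqref{start} by \eqref{resolvent}, so Proposition \ref{prop-upper} gives (a). If $z\in\D$, then $u(z)\asymp u(0)$ by Harnack's inequality, and \eqref{start} is automatic. Hence (b) implies (c), and (c) implies (a).

It remains to identify $F_\lambda$. Take $u$ as in (b). Nonnegative harmonic functions have finite nontangential limits a.e. So $F$ is nontangentially bounded at almost every point where $u^*<1$. By Privalov's local Fatou theorem, $F^*$ exists and is finite at almost all of these points. The remaining points have measure at most $u(0)$. By Harnack's inequality, $u(0)\le C_z\,u(\varphi_1(z))\le eC_z\eps$, which is arbitrarily small. Thus $F^*$ exists a.e., and it is nonzero a.e.\ by Privalov's uniqueness theorem.

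A BM in $\D$ crosses the radius that ends at its exit point at times arbitrarily close to the exit time. Hence, by Proposition \ref{prop-basic}, a.s.\ $F_\lambda=F^*(Y_{T_\lambda})$ for a.e.\ $\lambda$. This proves \eqref{K}.
\end{proof}

\begin{ex}
The function $g$ has finite nonzero nontangential limits a.e. So if $X$ is a semimartingale, then the same is true of $f'$. In a Jordan domain, this implies that $\partial D$ has an inner tangent at almost every point with respect to harmonic measure. In particular, no angle satisfying \eqref{noarc} makes the RBM in the von Koch snowflake a semimartingale.
\end{ex}

\section{Integral Tests}
\label{sec-tests}

\subsection{Tests on the Boundary}

\begin{theorem}\label{th-H1}
$X$ is a $\P_0$-semimartingale with $\E_0[\MV_{[0,T_1]}K]<\infty$ if and only if $gf'\in H^1$. In that case,
\[
\E_0\big[\MV_{[0,T_\lambda]}K\big]=\lambda\,\|gf'\|_{H^1},\qquad\lambda\ge0 .
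\]
\end{theorem}

\begin{proof}
Under $\P_0$, each $Y_{T_\lambda}$ has law $m$. So whenever $X$ is a semimartingale, \eqref{K} gives $\E_0A_\lambda=\lambda\int|F^*|\,dm$. If $F\in H^1$, then (c) holds with $u=0$, and the formula follows.

Conversely, suppose that $\E_0A_1<\infty$. In the notation of Proposition \ref{prop-lower},
\[
k_\delta(0)=u_\delta(0)\le\delta\int_0^\infty e^{-\lambda}\,\E_0A_\lambda\,d\lambda=\delta\,\E_0A_1 .
\]
Fix $r\in[\frac12,1)$. By Harnack's inequality, \eqref{pointwise} applies on the whole circle $|y|=r$ when $\delta$ is small. Averaging over this circle gives $\int|F(r\zeta)|\,dm\le C_1\E_0A_1$. Hence $F\in H^1$.
\end{proof}

\begin{ex}
For $\theta=0$ in a Jordan domain, the condition says that $\partial D$ is rectifiable; compare \cite{CFW}. In a Lipschitz domain, $f'\in H^p$ for some $p>1$. If $\theta$ is continuous, then $g\in H^q$ for all $q<\infty$. So the RBM is a semimartingale, even if $\theta$ takes the values $\pm\pi/2$.

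Now let $D=\D$, with $f$ the identity. By \cite{BCMR}, the stationary density is proportional to $h=\re g$. By the theorems of Zygmund and M.~Riesz, $g\in H^1$ if and only if $h$ is the Poisson integral of $h^*$ and $\int h^*\log^+h^*\,dm<\infty$. Thus the local time has integrable variation exactly when the boundary measure of the stationary density has finite entropy.
\end{ex}

To give almost sure finiteness a similar form, define for measurable $E\subset\T$
\[
\Capa(E)=\inf\{u(0): u\text{ is admissible and }u(y)\ge\omega_y(E)\text{ for all }y\in\D\}.
\]
This capacity depends on $\theta$ but not on $f$. The hypothesis $\log f'\in\mathrm{BMOA}$ below holds for all chord-arc domains, in particular Lipschitz domains. It also holds whenever $\arg f'$ is bounded, which allows cusps.

\begin{theorem}\label{th-boundary}
Suppose that $\log f'\in\mathrm{BMOA}$, and let $z\in\D$. Then $X$ is a $\P_z$-semimartingale if and only if for every $\eps>0$ there is a set $E\subset\T$ such that
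\begin{equation}\label{test}
\Capa(E)<\eps\qquad\text{and}\qquad\int_{\T\setminus E}|(gf')^*|\,dm<\infty .
\end{equation}
\end{theorem}

When $\partial D$ is a rectifiable Jordan curve and $|\theta|<\pi/2$ a.e., the measure in \eqref{test} is a constant multiple of arc length on $\partial D$, weighted by $h/\cos\theta$, where $h=\re g$.

\begin{proof}
Suppose that $X$ is a semimartingale. Take $u$ as in (b), with $u(0)<\eps$, and let $E=\{u^*\ge1\}$. Then $u(y)\ge\omega_y(E)$, so $\Capa(E)<\eps$. Almost everywhere off $E$ we have $|F^*|\le M(u-\partial_vu)^*$. The right side is integrable, being the boundary function of a nonnegative harmonic function.

For the converse, let $G=gf'$. Since $\arg g$ is bounded, $\log G\in\mathrm{BMOA}$. So there is a constant $\beta>0$ such that
\[
\int\big|\log|G^*|-\log|G(y)|\big|\,d\omega_y\le\beta,\qquad y\in\D
\]
(see \cite[Chapter VI]{G}). Therefore $|G^*|\ge e^{-4\beta}|G(y)|$ on a set of $\omega_y$-measure at least $\frac34$. Let $E$ satisfy \eqref{test}, and let $u$ be admissible with $u(0)<\eps$ and $u(y)\ge\omega_y(E)$. If $2u(y)<1$, then $\omega_y(E)<\frac12$, and so
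\[
|F(y)|\le|G(y)|\le4e^{4\beta}\int_{\T\setminus E}|G^*|\,d\omega_y .
\]
The right side is harmonic in $y$. Thus (c) holds with the functions $2u$.
\end{proof}

\subsection{Analysis of Corners and Cusps}

We finally consider a single singular point, $f(1)$, at which the capacity can be eliminated. Put $w(t)=|(gf')(1-t)|$ for $0<t\le1$, and assume that
\begin{equation}\label{isolated}
\sup|\theta|<\pi/2,\qquad |(gf')(y)|\asymp w\big(|1-y|/2\big)\quad\text{for }y\in\D .
\end{equation}

\begin{theorem}\label{th-point}
Assume \eqref{isolated}. Then $1$ is an entrance point, and $X$ is a $\P_1$-semimartingale if and only if
\begin{equation}\label{wiener}
\int_0^1w(t)\int_t^1\frac{dp}{p\,|g(1-p)|}\,dt<\infty .
\end{equation}
For $z\in\D$, $X$ is a $\P_z$-semimartingale if and only if
\begin{equation}\label{dichotomy}
\int_0^1\frac{dp}{p\,|g(1-p)|}=\infty\qquad\text{or}\qquad\int_0^1w(t)\,dt<\infty .
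\end{equation}
\end{theorem}

The first alternative in \eqref{dichotomy} corresponds to the test of \cite{BM} for a boundary point to be polar.

\begin{proof}
Let $\theta_0=\sup|\theta|$. Then $|g(y)|$ is at least a constant times $(1-|y|)^{2\theta_0/\pi}$, so $S$ extends continuously to $\overline\D$. Along the flow, $\frac{d}{d\lambda}\log\varphi_\lambda=-g(\varphi_\lambda)$. So $\arg\varphi_\lambda$ changes at most $\tan\theta_0$ times as fast as $\log|\varphi_\lambda|$. The depth $p=1-|\varphi_\lambda|$ grows at a rate comparable to $|g(\varphi_\lambda)|$ while $p\le\frac12$. Let the initial point $y$ tend to $1$. We find that $1$ is an entrance point, that $\varphi_\lambda(y)\to\varphi_\lambda(1)$, and that $|1-\varphi_\lambda(1)|\asymp1-|\varphi_\lambda(1)|$.

Along this curve, $d\lambda\asymp dp/|g(1-p)|$ for $p\le\frac12$. Also $P(\varphi_\lambda(1),\zeta)\asymp p/(p^2+t^2)$, where $t=|1-\zeta|/2$. It follows that
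\begin{equation}\label{green}
\Gamma(\zeta):=\int_0^\infty e^{-\lambda}P(\varphi_\lambda(1),\zeta)\,d\lambda\asymp1+\int_t^1\frac{dp}{p\,|g(1-p)|}.
\end{equation}
Here the depths $p\le t$ contribute at most a constant times $1/|g(1-t)|$, because the Schwarz--Pick lemma bounds $|g(1-t)|/|g(1-p)|$ by a constant times $t/p$. This contribution is dominated by the right side of \eqref{green}.

If $u$ is admissible and $u-\partial_vu$ is the Poisson integral of the measure $\mu$, then \eqref{resolvent} gives
\begin{equation}\label{u1}
u(1)=\int\Gamma\,d\mu,\qquad u(0)=\mu(\T).
\end{equation}
Every finite positive $\mu$ arises in this way. Indeed, if $k$ is its Poisson integral, we can take $u=\int_0^\infty e^{-\lambda}k\circ\varphi_\lambda\,d\lambda$.

By the distortion theorem and the Schwarz--Pick lemma, $w(t')\asymp w(t)$ for $t'\in[t/2,t]$. Hence $\int_0^1w<\infty$ implies $F\in H^1$. Also, each of $|F^*|$ and $\Gamma$ is comparable to a constant on each set
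\[
I_j=\{\zeta\in\T:2^{-j-1}<|1-\zeta|/2\le2^{-j}\},\qquad j\ge1,
\]
uniformly in $j$. Condition \eqref{wiener} is equivalent to $\int\Gamma|F^*|\,dm<\infty$.

If this last integral is finite, then $F\in H^1$. Taking $\mu=\delta|F^*|\,m$ with $\delta$ small, we get (b) at $z=1$, with $M=1/\delta$. Conversely, let $u$ satisfy (b) at $z=1$. Let $y_j$ be the point of depth $2^{-j}$ on the curve $\varphi_\lambda(1)$. Then $u(y_j)\le C\eps$, and $\omega_{y_j}$ has density comparable to $1/m(I_j)$ on $I_j$. If $\eps$ is small, it follows that $u^*<1$ on at least half of every $I_j$. On that half, $|F^*|\le M\,d\mu/dm$ a.e. Summing over $j$ and using \eqref{u1}, we get $\int\Gamma|F^*|\,dm<\infty$. This proves the first assertion.

Now let $z\in\D$. If $\int_0^1w<\infty$, then $F\in H^1$ and (c) holds. If the first integral in \eqref{dichotomy} diverges, let $\mu$ be a small point mass at $1$. By Fatou's lemma and \eqref{green}, $u(y)\to\infty$ as $y\to1$. So $F$ is bounded on $\{u<1\}$, and (c) holds again. Finally, suppose that this integral converges and that $X$ is a $\P_z$-semimartingale. Then $\Gamma$ is bounded, and \eqref{u1} gives $u(1)\le Cu(z)$ for all admissible $u$. Hence (b) holds at $1$. So \eqref{wiener} holds, and $\int_0^1w<\infty$.
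\end{proof}

In the following examples, $D$ is a Jordan domain, $\sup|\theta|<\pi/2$, and the boundary and the angle are smooth away from the part described. In the first two, the angles on the two sides of $f(1)$ are constants $\theta_1$ and $\theta_2$, counted as positive towards $f(1)$.

\begin{ex}
Let two segments meet at $f(1)$ with interior angle $\xi$. Then $|f'(y)|\asymp|1-y|^{\xi/\pi-1}$ and $|g(y)|\asymp|1-y|^{-(\theta_1+\theta_2)/\pi}$. Both tests reduce to $(\theta_1+\theta_2)/\xi<1$. This is the condition found by Williams \cite{W} for the wedge.
\end{ex}

\begin{ex}
Let $D$ agree near $f(1)=0$ with the cusp $\{x_1>0,\ |x_2|<x_1^\beta\}$, where $\beta>1$, and let $\theta_1+\theta_2=0$. Then $|g|\asymp1$. Warschawski's estimates \cite{Wa} give \eqref{isolated} with
\[
w(t)\asymp t^{-1}\big(\log(2/t)\big)^{-\beta/(\beta-1)} .
\]
The process started inside $D$ is always a semimartingale. Started at the tip, it is one if and only if $\beta<2$. This agrees with \cite{DT}.
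\end{ex}

\begin{ex}
Let $D$ agree near $f(1)=0$ with a thorn $\{x_2>0,\ L(x_2)<x_1<R(x_2)\}$. Here $L$ and $R$ are $C^1$ up to $0$ and vanish there, and the reflection on both sides is horizontal. Near $1$, the function $\arg F$ is bounded and harmonic. Its boundary values are constant on each side of $1$, with a jump of size $\pi$. So $F$ has a simple pole at $1$, and \eqref{isolated} holds with $w(t)\asymp1/t$. Therefore \eqref{wiener} fails for every such $L$ and $R$. The corresponding result of \cite[Section 4.3]{BKR}, which needs no smoothness, was proved by scaling. In the present terms, the shape of the thorn is irrelevant because the pole of $F$ depends only on the two directions of reflection.
\end{ex}

\end{document}
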